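\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Eval}{\mathsf{Eval}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\TQBF}{\mathsf{TQBF}}
\newcommand{\cO}{\mathcal{O}}

\title{Computational Wiretap Coding\\ Does Not Imply Key Agreement\\ by Relativizing Reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

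\maketitle

\begin{abstract}
	\emph{Computational wiretap codes} send a secret over a noisy channel with no shared key and no interaction, even to a receiver whose channel is too noisy for information-theoretic secrecy.
	They have been constructed from program obfuscation, and Ishai, Jain, Lou, Sahai and Zhandry asked whether they imply public-key cryptography.
	We show that no relativizing reduction, and hence no fully black-box reduction, can establish such an implication.
	We construct one oracle relative to which key agreement is impossible, while wiretap codes exist at all rates below capacity whenever the receiver's channel is not a garbling of the eavesdropper's.
	The main step is a general attack: a random oracle together with ideal obfuscation of all oracle-free circuits does not give key agreement, for any number of rounds and even with imperfect agreement.
\end{abstract}

\tableofcontents

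\section{Introduction}

	In Wyner's wiretap model~\cite{wyner}, Alice sends a single transmission, which reaches Bob through one noisy channel and Eve through another.
	Bob has no key and sends no messages, so any secrecy must come from the difference between the two channels.
	The classical theory lets Eve compute without limits.
	Csisz\'ar and K\"orner~\cite{CK} proved that secret communication at a positive rate is then possible precisely when Eve's channel is not \emph{less noisy} than Bob's.

	Against an efficient eavesdropper, the only evident obstruction is a smaller one.
	If Bob's channel is a \emph{garbling} of Eve's in the sense of Blackwell~\cite{blackwell}, then Eve can simulate Bob's observation and run his decoder.
	Many natural pairs of channels lie between the two conditions, and computational assumptions have turned out to be very effective for such tasks:
	\begin{itemize}
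		\item Wiretap codes from ideal obfuscation: Ishai, Korb, Lou and Sahai~\cite{IKLS} showed that garbling is the only obstruction, given an idealized form of obfuscation.
		\item Wiretap codes from indistinguishability obfuscation: Ishai, Jain, Lou, Sahai and Zhandry~\cite{IJLSZ} reached the same conclusion for channels with binary input, from indistinguishability obfuscation and injective pseudorandom generators.
		\item One-way secure computation: Agrawal et al.~\cite{AIK} used ideal obfuscation to obtain random oblivious transfer from one transmission over a binary erasure or binary symmetric channel.
	\end{itemize}
	These tools are strong.
	For instance, indistinguishability obfuscation and one-way functions already give public-key encryption~\cite{SW}.
	It is natural to suspect that something of this strength is unavoidable, since a wiretap code, like a public-key scheme, provides computational secrecy to parties who share no secret.
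	This suggests the following question, raised in~\cite{IJLSZ}:
	\emph{does wiretap coding beyond the Csisz\'ar--K\"orner condition imply key agreement over an ordinary noiseless channel?}

	Both primitives are believed to exist, so a negative answer has to refer to a class of reductions.
	Following Impagliazzo and Rudich~\cite{IR}, we consider reductions that remain valid relative to every oracle, and for these we answer the question.

\paragraph*{Outline and results.}

	Section~\ref{sec:channels} fixes the definitions and recalls how a failure of garbling is witnessed by a decision problem.
	Our main result, proved as Theorem~\ref{thm:main}, is the following.

	\begin{theorem*}
		There is an oracle relative to which both of the following hold:
		\begin{enumerate}
			\item For all finite channels $g$ and $f$ with the same input alphabet such that $g$ is not a garbling of $f$, there are computational wiretap codes for $(g,f)$ at every rate below the Shannon capacity of $g$.
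			\item There is no key agreement protocol.
		\end{enumerate}
	\end{theorem*}

	The oracle is introduced in Section~\ref{sec:oracle}.
	It consists of a random function, which turns circuits into random handles, an evaluator, which runs the circuit behind a handle, and a $\mathsf{PSPACE}$-complete language.
	The circuits have no oracle gates.
	Part~1 is proved by implementing a version of the code of~\cite{IKLS} with this oracle.
	The new content is in part~2, which comes from the following statement about query complexity (Theorem~\ref{thm:attack}).

	\begin{theorem*}
		Consider a two-party protocol of size $q$ with access to a random function and to ideal obfuscation of oracle-free circuits, in which the outputs of the parties agree with probability $\rho$.
		For every $\eta>0$, an eavesdropper making $\mathrm{poly}(q/\eta)$ queries guesses Bob's output with probability at least $\rho-\eta$.
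	\end{theorem*}

	For a random function alone, this is the theorem of Impagliazzo and Rudich~\cite{IR}, sharpened by Barak and Mahmoody~\cite{BM}.
	Their eavesdropper asks every query that one of the parties is likely to have asked.
	This fails in the presence of an evaluator, since Bob can learn about Alice's circuit from queries which are all unlikely (Example~\ref{ex:linear}).
	Our eavesdropper also asks for every evaluation whose \emph{answer} she cannot predict, and an entropy count shows that there are few of these.
	Such answers cause a further difficulty.
	They reveal that one of the two parties created a handle without revealing which one, and conditioning on this can destroy the independence of the two views.
	We show that Eve can nevertheless name the creator with small error.

	In Section~\ref{sec:monitored} we reprove the independence lemma of~\cite{BM} in the form that we need, where the parties may react to the eavesdropper's queries.
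	Section~\ref{sec:attack} then removes the evaluator from an arbitrary protocol.
	Two further ideas there have earlier sources.
	Learning a stateless program through queries of high entropy appears in the work of Goyal, Ishai, Mahmoody and Sahai on hardware tokens~\cite{GIMS}.
	Compiling an oracle out of a construction was done by Canetti, Kalai and Paneth~\cite{CKP} for obfuscation, and by Garg, Hajiabadi, Mahmoody and Mohammed~\cite{GHMM} to separate public-key encryption from garbled circuits.

\paragraph*{Outlook.}

	The second theorem does not mention channels.
	It applies equally to other tasks which can be carried out unconditionally with ideal obfuscation of oracle-free circuits, such as the one-way oblivious transfer of~\cite{AIK}.

	Like every oracle separation, ours leaves non-relativizing reductions open, and Remark~\ref{rem:gates} shows that the restriction to oracle-free circuits cannot be dropped.
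	We also do not decide whether one-way functions alone suffice for wiretap coding.
	The separation does suggest looking for wiretap codes under assumptions that are not known to give public-key encryption.

\section{Wiretap Channels}\label{sec:channels}

\subsection{Garblings and Decision Problems}

	A \emph{channel} $f\colon X\to Z$ is a stochastic matrix $f(z|x)$ between finite sets.
	It acts on strings independently in each coordinate.
	We always write $g\colon X\to Y$ for Bob's channel and $f\colon X\to Z$ for Eve's.

	\begin{definition}
		The channel $g$ is a \emph{garbling} of $f$ if $g=c\circ f$ for some channel $c\colon Z\to Y$.
	\end{definition}

	In information theory one also says that $g$ is \emph{degraded} with respect to $f$.
	Given a prior $\pi$ on $X$ and a payoff function $u\colon X\times Y\to[0,1]$, the best expected payoff for an observer of $f$ is
	\begin{equation}\label{eq:value}
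		v(f) := \sum_{z\in Z}\,\max_{y\in Y}\,\sum_{x\in X}\pi(x)\,f(z|x)\,u(x,y).
	\end{equation}
	We need one direction of Blackwell's theorem~\cite{blackwell}, with rational data.

	\begin{lemma}\label{lem:blackwell}
		If $g$ is not a garbling of $f$, then there are a prior $\pi$ with dyadic rational values, a payoff function $u$ with rational values in $[0,1]$, and rational numbers $\tau$ and $\gamma>0$ such that
		\begin{equation}\label{eq:gap}
			\sum_{x,y}\pi(x)\,g(y|x)\,u(x,y)\ \ge\ \tau+\gamma
			\qquad\text{and}\qquad
			v(f)\ \le\ \tau-3\gamma .
		\end{equation}
	\end{lemma}
	\begin{proof}
		Take any dyadic prior of full support.
		As $c$ ranges over all channels, the joint distributions $\pi(x)(c\circ f)(y|x)$ form a compact convex set, which does not contain $\pi(x)g(y|x)$.
		Some linear functional $u$ is therefore strictly larger at the latter point than anywhere on the set, and its maximum on the set is $v(f)$.
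		The strict inequality survives adding a constant to $u$, multiplying $u$ by a positive number, and making a small perturbation.
		Thus $u$ can be taken rational with values in $[0,1]$, and then $\tau$ and $\gamma$ can be chosen to satisfy~\eqref{eq:gap}.
	\end{proof}

	Note that~\eqref{eq:gap} forces $\gamma\le 1/4$.

	\begin{example}\label{ex:bsc}
		Let $g$ flip a bit with probability $p\le 1/2$, and let $f$ erase it with probability $e$.
		Then $g$ is a garbling of $f$ if and only if $e\le 2p$, whereas $f$ is less noisy than $g$ if and only if $e\le 4p(1-p)$; see~\cite{nair}.
		The values $p=0.1$ and $e=0.3$ lie between these thresholds.
		For the uniform prior and the payoff $1$ for a correct guess of the input, Bob scores $0.9$ and Eve scores at most $0.85$.
		Hence~\eqref{eq:gap} holds with $\tau=0.88$ and $\gamma=0.01$.
	\end{example}

\subsection{Wiretap Codes and Key Agreement}

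	Fix an oracle $\cO$.
	An algorithm is \emph{efficient} if it is a uniform probabilistic machine with access to $\cO$ whose running time is polynomial in the security parameter $n$.
	We take the time bound to be enforced by a clock, so that it holds for all oracles.
	A function of $n$ is \emph{negligible} if it is $n^{-\omega(1)}$.

	\begin{definition}\label{def:wiretap}
		A \emph{computational wiretap code} for $(g,f)$ consists of polynomially bounded lengths $\ell(n)$ and $N(n)$ and efficient algorithms
		\[
			\Enc\colon\bits^{\ell(n)}\to X^{N(n)},\qquad \Dec\colon Y^{N(n)}\to\bits^{\ell(n)}
		\]
		with the following properties.
		\begin{enumerate}[label=(\roman*)]
			\item The probability that $\Dec(g(\Enc(m)))\ne m$ is negligible, uniformly in $m$.
			\item Every efficient adversary has negligible advantage in the following game.
			It chooses two messages $m_0,m_1$, receives $f(\Enc(m_b))$ for a uniform bit $b$, and guesses $b$.
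			Its \emph{advantage} is the probability of a correct guess minus $1/2$.
		\end{enumerate}
		The \emph{rate} of the code is $\liminf_n \ell(n)/N(n)$.
	\end{definition}

	For key agreement we use a weak definition, which makes its impossibility a stronger statement.

	\begin{definition}\label{def:ka}
		A \emph{key agreement protocol} is an efficient two-party protocol over a public noiseless channel, in which Alice and Bob output bits $k_A$ and $k_B$, such that for some rational constants $0\le\sigma<\rho\le 1$ we have
		\[
			\liminf_{n}\Pr[k_A=k_B]\ge\rho
			\qquad\text{and}\qquad
			\limsup_n\Pr[k_E=k_B]\le\sigma
		\]
		whenever $k_E$ is computed efficiently from the transcript.
	\end{definition}

	The usual notion gives $\rho=1$ and $\sigma=1/2$.

\section{The Obfuscation Oracle}\label{sec:oracle}

\subsection{Definition of the Oracle and Basic Properties}

	By a \emph{circuit} we mean a Boolean circuit with any number of outputs and without oracle gates.
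	Inputs of the wrong length are truncated or padded with zeros, so that a circuit is defined on all strings.
	Fix an injective encoding $\langle C,r\rangle$ of pairs consisting of a circuit description $C$ and a string $r$.
	We assume that it can be computed and decoded in polynomial time, and that its length is at least $|r|$ and depends only on the lengths of $C$ and $r$.
	A \emph{program} is a string of the form $s=1\langle C,r\rangle$, and we write $s(y):=C(y)$.

	\begin{definition}\label{def:oracle}
		For every nonempty string $s$, let $R(s)\in\bits^{3|s|}$ be uniformly random, independently for different $s$.
		For strings $h$ and $y$, let
		\[
			\Eval(h,y):=
			\begin{cases}
				s(y) & \text{if $s$ is the first program with $R(s)=h$,}\\
				\bot & \text{if there is no such program.}
			\end{cases}
		\]
		The \emph{obfuscation oracle} is $\cO_R:=(R,\Eval,\TQBF)$, where $\TQBF$ is the $\mathsf{PSPACE}$-complete language of true quantified Boolean formulas.
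	\end{definition}

	Here and below, ``first'' refers to the order by length and then lexicographically.
	We call $h$ a \emph{handle}.
	Modelling obfuscation by a random function and an evaluator is standard; see for example~\cite{AS}.
	When we count \emph{queries}, we mean those to $R$ and $\Eval$, and algorithms with a bounded number of queries are otherwise unrestricted.
	The distance between two distributions is always the total variation distance.

	Let $R_0$ be the restriction of $R$ to strings starting with $0$.
	Since these strings are not programs, $R_0$ is independent of $\Eval$ and of the rest of $R$.
	The next lemma says that a handle gives no more than black-box access to its circuit.

	\begin{lemma}\label{lem:blackbox}
		Fix a circuit $C$, the function $R_0$, and an algorithm making at most $T$ queries, which may depend on both.
		Let $r\in\bits^n$ be uniform and $s:=1\langle C,r\rangle$.
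		Then the outputs of the following two experiments are at distance at most $(T+2)2^{-n}$.
		\begin{enumerate}[label=(\Roman*)]
			\item The algorithm receives $R(s)$ and has access to $(R,\Eval)$.
			\item The algorithm receives an independent uniform $h\in\bits^{3|s|}$.
			It has access to $(R,\Eval)$, except that every query $\Eval(h,y)$ is answered by $C(y)$.
		\end{enumerate}
	\end{lemma}
	\begin{proof}
		Choose $R$, $r$ and $h$ independently, and let $\tilde R$ be obtained from $R$ by changing its value at $s$ to $h$.
		Running the algorithm on $h$ with $\tilde R$ and its evaluator produces experiment~(I).
		We compare this with experiment~(II) on the same coins.

		Put $d:=|s|\ge n$.
		Except with probability $2^{-d}+2^{-2d}\le 2\cdot 2^{-n}$, the function $R$ is injective on programs of length $d$ and does not take the value $h$ on them.
		In that case the two runs agree until the algorithm queries $R$ at $s$ or queries $\Eval$ at the handle $R(s)$.
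		The run of experiment~(II) does not depend on $r$, and by injectivity each of its queries is of one of these two kinds for at most one value of $r$.
		So such a query occurs with probability at most $T2^{-n}$.
	\end{proof}

\subsection{Wiretap Codes from the Oracle}\label{sec:code}

	The idea of the code is that of~\cite{IKLS}: Alice transmits a random string together with an obfuscated test which Bob's observation passes.
	Our test is the decision problem of Lemma~\ref{lem:blackwell}.

	We also need an ordinary channel code, for which we use Forney's theorem~\cite{forney}.
	For every channel $g$ and every positive rational $\lambda$ below its capacity, there are a deterministic polynomial-time encoder and decoder which transmit $j$ bits in $(1+o(1))j/\lambda$ uses of $g$, with maximal error probability $2^{-\Omega(j)}$.\footnote{One can concatenate a fixed inner code with an explicit outer code of rate close to $1$ that corrects a constant fraction of errors, as in~\cite{spielman}. The algorithms are then uniform even if the entries of $g$ are not computable.}
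	A channel that is not a garbling of $f$ has two different rows, so its capacity is positive.

	Fix $\pi,u,\tau,\gamma$ as in Lemma~\ref{lem:blackwell} and such a channel code for $g$.
	We say that $y\in Y^n$ \emph{passes} for $x\in X^n$ if
	\[
		\sum_{i=1}^n u(x_i,y_i)\ \ge\ \tau n .
	\]
	For $K\in\bits^n$, let $C_{x,K}$ be a circuit which outputs $K$ on those $y$ that pass for $x$, and $0^n$ on all others.
	Its input is read as an element of $Y^n$ by means of a fixed surjection from blocks of bits onto $Y$.
	By hard-wiring $x$ and $K$ as constants, we can make the length of its description depend only on $n$, and polynomially so.

	To encode a message $m\in\bits^\ell$, Alice proceeds as follows.
	\begin{itemize}
		\item She draws $x\in X^n$ from $\pi^{\otimes n}$, and $K,r\in\bits^n$ uniformly.
		\item She computes the handle $h:=R(1\langle C_{x,K},r\rangle)$.
		\item She computes $w$, the bitwise sum of $m$ and the first $\ell$ bits of $R(0K0^\ell)$.
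		\item She transmits $x$, followed by the channel encoding of $(h,w)$.
	\end{itemize}
	Bob decodes $(h,w)$, obtains $K$ as $\Eval(h,y)$ where $y$ is his observation of $x$, and recovers $m$ from $w$.
	By~\eqref{eq:gap} and Hoeffding's inequality, $y$ fails to pass with probability at most $e^{-2\gamma^2n}$.
	The probability that $R$ is not injective on strings of length $d$ is at most $2^{-d}$, so almost every $R$ is injective on all large lengths.
	For these $R$, the decoding error is negligible.
	With the choice $\ell:=n(n+|h|)$, the rate is $\lambda$.

	We first prove secrecy on average over the oracle.

	\begin{lemma}\label{lem:average}
		Let $f\colon X\to Z$ be any channel with $v(f)\le\tau-2\gamma$.
		The advantage of an adversary making at most $T$ queries, averaged over $R$, is at most $3(T+1)e^{-2\gamma^2n}$.
	\end{lemma}
	\begin{proof}
		For fixed $x$, $K$ and $R_0$, the whole game is an algorithm which receives the handle and makes at most $T$ queries.
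		By Lemma~\ref{lem:blackbox}, we may pass to experiment~(II) at a cost of $(T+2)2^{-n}$.

		Define a third experiment by answering every query $\Eval(h,y)$ with $0^n$, and by computing $w$ from a fresh uniform string in place of $R(0K0^\ell)$.
		The second and third experiments can be coupled so that they agree until the adversary queries $R$ at $0K0^\ell$, or queries $\Eval(h,y)$ at some $y$ which passes for $x$.
		In the third experiment, the adversary's view is independent of $b$ and $K$.
		Its advantage there is zero, and it queries $0K0^\ell$ with probability at most $T2^{-n}$.

		It remains to bound the probability of a passing query in the third experiment.
		Let $z\in Z^n$ be Eve's observation of $x$.
		Given her whole view, the $x_i$ are independent, and $x_i$ follows the posterior distribution determined by $z_i$.
		Put
		\[
			V(z_i):=\max_{y\in Y}\ \E\bigl[u(x_i,y)\mid z_i\bigr].
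		\]
		These variables are independent, lie in $[0,1]$, and have mean $v(f)$.
		Thus their sum exceeds $(\tau-\gamma)n$ with probability at most $e^{-2\gamma^2n}$.
		When it does not, a second use of Hoeffding's inequality shows that each query passes with conditional probability at most $e^{-2\gamma^2n}$.

		The advantage is therefore at most $2(T+1)2^{-n}+(T+1)e^{-2\gamma^2n}$, and the claim follows from $\gamma\le1/4$.
	\end{proof}

	\begin{proposition}\label{prop:wiretap}
		For almost every $R$, the following holds relative to $\cO_R$.
		Whenever $g$ is not a garbling of $f$ and $\lambda$ is a positive rational below the capacity of $g$, there is a computational wiretap code for $(g,f)$ of rate $\lambda$.
	\end{proposition}
	\begin{proof}
		Fix the alphabets, the data $\pi,u,\tau,\gamma$, the channel code, and an efficient adversary making at most $T=T(n)$ queries.
		There are countably many such choices.
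		Write $a_n(R,f)$ for the advantage with oracle $\cO_R$ and channel $f$.
		It suffices to show that, for almost every $R$, this advantage is negligible for all $f$ with $v(f)\le\tau-3\gamma$.

		Consider a second adversary which first simulates a complete game between the encoder and the given adversary on its own.
		It then runs the given adversary afresh in the real game, and flips the resulting guess if the simulated game was lost.
		It makes at most $2T+2$ queries, and for each $R$ its advantage is $2a_n(R,f)^2$.
		By Lemma~\ref{lem:average},
		\begin{equation}\label{eq:moment}
			\E_R\bigl[2a_n(R,f)^2\bigr]\ \le\ 3(2T+3)\,e^{-2\gamma^2n}
			\qquad\text{if } v(f)\le\tau-2\gamma .
		\end{equation}

		Let $\mathcal F_n$ be the set of channels with $v(f)\le\tau-2\gamma$ whose entries are integer multiples of $2^{-\lceil\sqrt n\rceil}$.
		It has $2^{O(\sqrt n)}$ elements.
		By~\eqref{eq:moment} and Markov's inequality, the probability that $|a_n(R,f)|>2^{-\sqrt n}$ for some $f\in\mathcal F_n$ is summable in $n$.
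		By the Borel--Cantelli lemma, for almost every $R$ this happens for only finitely many $n$.

		Now let $v(f)\le\tau-3\gamma$.
		Rounding gives a channel $f_n$ with entries of the required form, each of whose rows is at distance at most $|Z|2^{-\sqrt n}$ from the corresponding row of $f$.
		Since $v$ is continuous, $f_n\in\mathcal F_n$ for large $n$.
		Finally, $|a_n(R,f)-a_n(R,f_n)|\le N(n)\,|Z|\,2^{-\sqrt n}$, which is negligible.
	\end{proof}

\section{Monitored Conversations}\label{sec:monitored}

	This section concerns the random function $R$ without the evaluator.
	The results are due to Barak and Mahmoody~\cite{BM} in the case where the parties do not see the eavesdropper's queries.
	We need to let the parties depend on these queries without counting them as their own, and so we include the proofs.

	Fix integers $q,d_0\ge1$, and fix the values of $R$ on all strings of length at most $d_0$.
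	These short strings count as \emph{publicly queried} from the start.
	All probabilities are taken over the remaining values of $R$ and the coins of the parties.

	\begin{definition}\label{def:conversation}
		A \emph{conversation} is a process with a bounded number of steps, which builds a public \emph{record} $P$ and private \emph{views} $A$ and $B$.
		Initially, each view consists of $q$ independent coins.
		The current record determines whether the process stops, and otherwise which of the following steps comes next.
		\begin{itemize}
			\item A \emph{private query} by a specified party: $R$ is evaluated at a string determined by that party's view and the record, and the value is appended to the view.
			The record notes only that the step took place.
			\item An \emph{announcement}: each party appends to the record a string, possibly empty, determined by its view and the current record.
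			\item A \emph{public query}: $R$ is evaluated at a string determined by the record, and the value is appended to the record.
		\end{itemize}
		Each party makes at most $q$ private queries, all of length at most $q$.
	\end{definition}

	At any moment, let $Q_A$ be the set of strings which Alice has queried privately and which have not been queried publicly, and define $Q_B$ likewise.
	For a given record, these sets are functions of the respective views.

	\begin{definition}\label{def:monitored}
		Let $0<\kappa\le1/(2q)$.
		A record $p$ is \emph{quiet} if
		\[
			\Pr[\,s\in Q_A\cup Q_B\mid P=p\,]<\kappa^2\qquad\text{for all strings } s .
		\]
		A conversation is \emph{$\kappa$-monitored} if every record that is not quiet is followed by a public query at the first string violating this inequality, and no other public queries are made.
	\end{definition}

	Our aim is to show that the two views are nearly independent given a quiet record.
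	We start with two lemmas.

	\begin{lemma}\label{lem:factor}
		For every record $p$ there are nonnegative functions $\varphi$ and $\psi$ such that the probability of reaching the record $p$ with views $a$ and $b$ equals $\varphi(a)\psi(b)$ whenever $Q_a\cap Q_b=\emptyset$.
	\end{lemma}
	\begin{proof}
		Call $a$ \emph{admissible} if it produces Alice's announcements in $p$, and if the values of $R$ listed in it are consistent with each other and with the public ones.
		Define admissibility of $b$ in the same way.
		If either view is not admissible, then the probability is zero.
		Otherwise, $(p,a,b)$ is reached exactly when the coins and the listed values of $R$ are the true ones.
		If $Q_a$ and $Q_b$ are disjoint, then this has probability
		\[
			\mathrm{const}(p)\cdot\prod_{s\in Q_a}2^{-3|s|}\cdot\prod_{s\in Q_b}2^{-3|s|},
		\]
		where the constant accounts for the coins and the public queries.
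	\end{proof}

	\begin{lemma}\label{lem:dense}
		Let $\sim$ be a relation between two finite sets, and let $\nu$ be a distribution on their product which is proportional to $\varphi(a)\psi(b)\,1_{a\sim b}$.
		Suppose that its marginals satisfy
		\[
			\nu_2\{b: a\not\sim b\}\le\xi\quad\text{for all } a,
			\qquad
			\nu_1\{a: a\not\sim b\}\le\xi\quad\text{for all } b,
		\]
		where $\xi\le1/2$.
		Then $\nu$ is at distance at most $2\xi$ from a product distribution.
	\end{lemma}
	\begin{proof}
		Restrict both sets to the supports of the marginals, and normalize $\varphi$ and $\psi$ to be distributions on them.
		Put $\deg(a):=\psi\{b:a\sim b\}$ and $\deg(b):=\varphi\{a:a\sim b\}$, and let $S$ be the probability of $\sim$ under $\varphi\otimes\psi$.
		Then $S\,\nu_2(b)=\psi(b)\deg(b)$.

		Let $D>0$ be the smallest degree on either side.
		By symmetry, assume that $D=\deg(a)$.
		Summing over the neighbours and the non-neighbours of $a$ gives
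		\[
			(1-\xi)\,S\le\sum_{b\sim a}\psi(b)\deg(b)\le D,
			\qquad
			(1-D)\,D\le\sum_{b\not\sim a}\psi(b)\deg(b)\le\xi\,S .
		\]
		Hence $1-D\le\xi/(1-\xi)\le2\xi$.
		The distance between $\nu$ and $\varphi\otimes\psi$ is $1-S$, and $S\ge D$.
	\end{proof}

	For a record $p$, let $\Delta(p)$ be the distance between the conditional distribution of $(A,B)$ and the product of its two marginals.
	By the triangle inequality, a distribution within $t$ of some product is within $3t$ of the product of its own marginals.

	A \emph{checkpoint} is a stopping time which is determined by the record and at which the record is always quiet.
	It need not occur in every run; quantities evaluated at a checkpoint are taken to be zero when it does not.

	\begin{proposition}\label{prop:independence}
		Consider a $\kappa$-monitored conversation, and put $\theta:=48q^2\kappa$.
		\begin{enumerate}[label=(\roman*)]
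			\item\label{it:count} The expected number of public queries, apart from the initial ones, is at most $2q/\kappa^2$.
			\item\label{it:disjoint} The probability that $Q_A\cap Q_B\ne\emptyset$ at some moment is at most $\theta$.
			\item\label{it:product} At every checkpoint, $\E[\Delta(P)]\le\theta$.
		\end{enumerate}
	\end{proposition}
	\begin{proof}
		Each public query lies in $Q_A\cup Q_B$ with conditional probability at least $\kappa^2$.
		This can happen at most $2q$ times in a run, which proves~\ref{it:count}.

		Let $p$ be a quiet record, and let $G(p)$ be the conditional probability that $Q_A\cap Q_B=\emptyset$.
		Suppose that $G(p)\ge\kappa$, and let $\nu$ be the distribution of $(A,B)$ conditioned on $p$ and on this event.
		Under $\nu$, every string belongs to $Q_A\cup Q_B$ with probability at most $\kappa$.
		Since $Q_a$ and $Q_b$ have at most $q$ elements, Lemmas~\ref{lem:factor} and~\ref{lem:dense} apply with $\sim$ being disjointness and $\xi=q\kappa$.
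		Thus $\nu$ is within $2q\kappa$ of a product, and within $6q\kappa$ of the product of its marginals.

		Only a private query can make the two sets intersect, and private queries are made only at quiet records.
		Suppose that Bob makes one at $p$; the case of Alice is symmetric.
		His query is a function of his view, so under the product of the marginals of $\nu$ it lies in $Q_A$ with probability at most $\kappa$.
		Under $\nu$, this probability is therefore at most $7q\kappa$.
		It follows that, given $p$, the sets are disjoint before this step and intersect after it with probability at most $7q\kappa$.
		The same bound is trivially true if $G(p)<\kappa$.
		Summing over the at most $2q$ private queries bounds the probability in~\ref{it:disjoint} by $14q^2\kappa$.

		For~\ref{it:product}, note that the conditional distribution of $(A,B)$ given $p$ is at distance $1-G(p)$ from $\nu$.
		Hence
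		\[
			\Delta(p)\le 3\bigl(1-G(p)+2q\kappa\bigr).
		\]
		This is again trivially true if $G(p)<\kappa$.
		Taking expectations and using the bound just obtained gives $\E[\Delta(P)]\le3(14q^2\kappa+2q\kappa)\le\theta$.
	\end{proof}

\section{Impossibility of Key Agreement}\label{sec:attack}

	We now restore the evaluator.
	A two-party protocol has \emph{size} $q$ if each party uses $q$ coins and takes at most $q$ steps, following a fixed public schedule.
	Each step is a message, a query to $R$, or a query to $\Eval$, and all messages, arguments of queries and final outputs have length at most $q$.
	Local computation is unrestricted, and the behaviour of a party is defined for arbitrary answers to its queries.
	By inserting dummy queries and empty messages, every efficient protocol relative to $\cO_R$ can be given polynomial size.

	\begin{theorem}\label{thm:attack}
		Let $\Pi$ be a protocol of size $q$ with outputs $k_A$ and $k_B$, and let $0<\eta<1$.
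		There is a deterministic eavesdropper which reads the transcript, makes $\mathrm{poly}(q/\eta)$ queries, and outputs $k_E$ with
		\begin{equation}\label{eq:attack}
			\Pr[k_E=k_B]\ \ge\ \Pr[k_A=k_B]-\eta .
		\end{equation}
		The probabilities are over $R$ and the coins of the parties.
		The inequality remains true after conditioning on any values of $R$ on the strings of length at most $\log_2q$.
	\end{theorem}

	The following example shows why likely queries are not enough for such an attack.

	\begin{example}\label{ex:linear}
		Alice picks $a,r\in\bits^n$ at random and sends a handle, with salt $r$, for the circuit $y\mapsto a\cdot y\bmod 2$.
		Bob evaluates it at $2n$ random points and solves for $a$.
		Both output the first bit of $a$.
		Given the transcript, each particular query is exponentially unlikely to have been made by either party, and yet their views are far from independent.
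		Of course Eve can find $a$ as well, but she has to ask queries that neither party asked.
	\end{example}

\subsection{Removing the Evaluator}

	Fix $\Pi$ and $\eta$, and choose the parameters
	\begin{equation}\label{eq:parameters}
		\zeta:=\frac{\eta}{20},\qquad
		\varepsilon:=\frac{\zeta}{2q},\qquad
		M:=\Bigl\lceil\frac{10q^2}{\varepsilon\zeta}\Bigr\rceil,\qquad
		\theta:=\frac{\zeta^2}{3M^2},\qquad
		\kappa:=\frac{\theta}{48q^2}.
	\end{equation}
	Let $d_0$ be the least integer with $2^{-d_0}\le\theta$.
	Then $d_0\ge\log_2q$, and $2^{d_0}$ is polynomial in $q/\eta$.
	As in Section~\ref{sec:monitored}, we fix arbitrary values of $R$ on the strings of length at most $d_0$.

	We are going to define a conversation $\Pi^*$, which uses only $R$ and imitates $\Pi$.
	The following notions refer to the current moment of this conversation.

	\begin{definition}\label{def:owner}
		A handle $h$ is \emph{known} if $h=R(s)$ for a publicly queried program $s$.
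		Alice \emph{owns} $h$ if it is not known and $h=R(s)$ for a program $s$ that she has queried privately.
		We put $e_A(h,y):=s(y)$ for the first such $s$ if Alice owns $h$, and $e_A(h,y):=\bot$ otherwise.
		Ownership by Bob and $e_B(h,y)$ are defined in the same way.

		The \emph{forecast} of $e_A(h,y)$ or $e_B(h,y)$ is its most likely value given the record, with ties broken by a fixed rule.
		The pair $(h,y)$ is \emph{settled} if each of the two forecasts has conditional probability greater than $1-\varepsilon$.
	\end{definition}

	Note that $e_A(h,y)$ is a function of Alice's view and the record.
	This is the point at which we use that circuits have no oracle gates.

	\begin{definition}\label{def:compiled}
		At each moment, the conversation $\Pi^*$ applies the first applicable rule among the following.
		\begin{enumerate}
			\item If the record is not quiet, make the public query required by Definition~\ref{def:monitored}.
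			\item If fewer than $M$ probes have been made and some pair $(h,y)$ with $|h|,|y|\le q$ is not settled, make a \emph{probe}: for the first such pair, the parties announce $e_A(h,y)$ and $e_B(h,y)$.
			\item If a step of $\Pi$ remains, carry out the next one.
			A message becomes an announcement, and a query to $R$ becomes a private query.
			A query $\Eval(h,y)$ by Bob becomes an empty announcement, and Bob continues with the following answer:
			\begin{itemize}
				\item if $h$ is known, $s(y)$ for the first publicly queried program $s$ with $R(s)=h$;
				\item if Bob owns $h$, the value $e_B(h,y)$;
				\item otherwise, the forecast of $e_A(h,y)$.
			\end{itemize}
			Alice's evaluation queries are treated symmetrically.
			\item Stop, and let the parties compute their outputs as in $\Pi$.
		\end{enumerate}
	\end{definition}

	The definition is not circular, since the conditional probabilities used at any moment depend only on earlier steps.
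	The substitute answers in rule~3 are functions of the querying party's view and the record.
	Rule~1 applies a bounded number of times, as it queries distinct strings of length at most $q$.
	Thus $\Pi^*$ is a $\kappa$-monitored conversation.
	For each $j$, the moment just before the $j$-th probe is a checkpoint.
	So are the moment just before the $j$-th step of $\Pi$ and the final moment.

	\begin{lemma}\label{lem:probes}
		The expected number of probes in $\Pi^*$ is at most $10q^2/\varepsilon$.
	\end{lemma}
	\begin{proof}
		Let $W$ be the pair of final views.
		Each view consists of $q$ coins and at most $q$ strings of length at most $3q$, so the entropy of $W$ in nats satisfies
		\[
			H(W)\le 2\bigl(q+q(3q+1)\bigr)\ln2\le10q^2 .
		\]
		By the chain rule, the mutual informations between $W$ and the successive entries of the record, each conditioned on the preceding record, add up to at most $H(W)$.

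		Condition on a record at which a probe is made.
		The announced pair of values is a function of $W$, so its mutual information with $W$ equals its entropy.
		Since $(h,y)$ is not settled, no outcome has probability greater than $1-\varepsilon$.
		The entropy is therefore at least $-\ln(1-\varepsilon)\ge\varepsilon$.
		All other entries contribute nonnegative terms, and the claim follows.
	\end{proof}

	A probe shows which party owns a handle, whereas the real evaluator does not.
	Eve will have to guess.
	Just before a probe at $(h,y)$, let $\alpha$ and $\beta$ be the probabilities, given the record, that Alice and Bob respectively own $h$.
	We call Alice the \emph{presumed owner} if $\alpha\ge\beta$, and Bob otherwise.

	\begin{proposition}\label{prop:failures}
		With probability at least $1-6\zeta$, none of the following events occurs in $\Pi^*$.
		\begin{enumerate}[label=(F\arabic*)]
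			\item\label{F:collision} $R$ is not injective on the strings of some length $d>d_0$.
			\item\label{F:probes} The number of probes reaches $M$.
			\item\label{F:guess} The handle in some probe or evaluation query equals $R(s)$ for a program $s$ which has not yet been queried, privately or publicly.
			\item\label{F:forecast} At some evaluation query $(h,y)$ of one party, the pair $(h,y)$ is settled but the forecast of the other party's value is wrong.
			\item\label{F:owner} At some probe, the party who is not the presumed owner owns the handle.
		\end{enumerate}
	\end{proposition}
	\begin{proof}
		We bound the five probabilities in turn.
		\begin{enumerate}[label=(F\arabic*):]
			\item A union bound over pairs gives $\sum_{d>d_0}2^{2d}\,2^{-3d}=2^{-d_0}\le\theta\le\zeta$.

			\item By Lemma~\ref{lem:probes} and Markov's inequality, the probability is at most $10q^2/(\varepsilon M)\le\zeta$.

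			\item The conversation accesses $R$ only through its queries.
			Given the run so far, which determines the handle $h$, the unqueried values of $R$ are still uniform.
			An unqueried preimage of $h$ must have length $d=|h|/3>d_0$, and one exists with probability at most $2^d\,2^{-3d}\le\theta$.
			There are at most $M+2q\le 2M$ handles to consider, and $2M\theta\le\zeta$.

			\item Consider an evaluation query by Bob, and condition on the record just before it.
			The pair $(h,y)$ is then a function of $B$.
			If $A$ and $B$ are drawn independently from their marginals, then the pair is settled and the forecast of $e_A(h,y)$ is wrong with probability at most $\varepsilon$.
			By Proposition~\ref{prop:independence}\ref{it:product}, the true probability is at most $\varepsilon+\theta$ on average over the record.
			The same holds for Alice, so the total is at most $2q(\varepsilon+\theta)\le2\zeta$.

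			\item Consider the checkpoint just before the $j$-th probe.
			Given the record, the event has probability $\min(\alpha,\beta)\le\sqrt{\alpha\beta}$.
			Ownership by each party depends only on that party's view, and therefore
			\[
				\alpha\beta\ \le\ \Pr[\text{both parties own }h\mid P]+\Delta(P).
			\]
			If both own $h$, then $h=R(s)=R(s')$ with $s\in Q_A$ and $s'\in Q_B$, because $h$ is not known.
			Either $s=s'$ and the two sets intersect, or~\ref{F:collision} occurs.
			Proposition~\ref{prop:independence} and the first bound above now give $\E[\alpha\beta]\le3\theta$.
			By Jensen's inequality, the $j$-th probe contributes at most $\sqrt{3\theta}$.
			The total is at most $M\sqrt{3\theta}=\zeta$. \qedhere
		\end{enumerate}
	\end{proof}

	The last estimate explains the order of the choices in~\eqref{eq:parameters}.
	The bound of Lemma~\ref{lem:probes} does not depend on $\kappa$, so the monitoring can be made as fine as we like after the number of probes has been fixed.

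\subsection{The Eavesdropper}

	Eve observes a run of the real protocol $\Pi$, and tries to reconstruct the record that $\Pi^*$ would have produced with the same $R$ and the same coins.
	She first queries $R$ on all strings of length at most $d_0$.
	The record built so far then tells her which rule of Definition~\ref{def:compiled} applies, and she extends it as follows.
	\begin{itemize}
		\item For a public query, she queries $R$ herself.
		\item For a probe at $(h,y)$, she queries $\Eval(h,y)$.
		She enters the answer as the announcement of the presumed owner, and $\bot$ as that of the other party.
		\item For a message of $\Pi$, she copies the corresponding message from the real transcript.
		For any other step of $\Pi$, she notes that it took place.
	\end{itemize}
	At the end, she outputs the most likely value of Bob's output in $\Pi^*$ given her record.
	She gives up and outputs $0$ if her record has probability zero in $\Pi^*$, or if it calls for more than $2q/(\kappa^2\zeta)$ public queries.
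	In total she makes at most $2^{d_0+1}+2q/(\kappa^2\zeta)+M$ queries, which is polynomial in $q/\eta$.

	\begin{lemma}\label{lem:coupling}
		Run $\Pi$ and $\Pi^*$ with the same $R$ and the same coins, and suppose that none of \ref{F:collision}--\ref{F:owner} occurs.
		Then the messages and outputs of $\Pi$ are the same in both runs.
		Moreover, Eve reconstructs the record of $\Pi^*$, unless it exceeds her limit on public queries.
	\end{lemma}
	\begin{proof}
		Let $(h,y)$ occur in a probe or an evaluation query of $\Pi^*$.
		We first determine the true value of $\Eval(h,y)$.
		If $|h|\le3d_0$, then all possible preimages of $h$ are public.
		If $|h|>3d_0$, then $h$ has at most one preimage by the absence of~\ref{F:collision}, and if this is a program then it has already been queried by the absence of~\ref{F:guess}.
		In both cases we conclude the following:
		\begin{itemize}
			\item if $h$ is known, then $\Eval(h,y)$ is the value of the first publicly queried program with handle $h$;
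			\item if a party owns $h$, then $\Eval(h,y)$ is that party's value $e_A(h,y)$ or $e_B(h,y)$;
			\item if $h$ is neither known nor owned, then $\Eval(h,y)=e_A(h,y)=e_B(h,y)=\bot$.
		\end{itemize}

		Since~\ref{F:probes} does not occur, all pairs with $|h|,|y|\le q$ are settled whenever rule~3 applies.
		Since~\ref{F:forecast} does not occur, every forecast used by this rule is correct.
		Hence every substitute answer equals the true one, and by induction on the steps of $\Pi$ the two runs have the same messages and outputs.

		A known handle is never probed, because both of its values are certain to be $\bot$.
		Since~\ref{F:owner} does not occur, at every probe the presumed owner announces $\Eval(h,y)$ and the other party announces $\bot$.
		These are the entries that Eve makes, and the last claim follows by induction on the record.
	\end{proof}

	\begin{proof}[Proof of Theorem~\ref{thm:attack}]
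		Let $k_A^*$ and $k_B^*$ be the outputs in $\Pi^*$, and let $k_E^*$ be the most likely value of $k_B^*$ given the final record $P$.
		Then
		\begin{align*}
			\Pr[k_E^*=k_B^*\mid P]
				&= \max_k\,\Pr[k_B^*=k\mid P]\\
				&\ge \sum_k\Pr[k_A^*=k\mid P]\,\Pr[k_B^*=k\mid P]\\
				&\ge \Pr[k_A^*=k_B^*\mid P]-\Delta(P).
		\end{align*}
		By Proposition~\ref{prop:independence}\ref{it:product}, we get $\Pr[k_E^*=k_B^*]\ge\Pr[k_A^*=k_B^*]-\theta$.

		By Proposition~\ref{prop:independence}\ref{it:count} and Markov's inequality, $\Pi^*$ exceeds Eve's limit on public queries with probability at most $\zeta$.
		Using Proposition~\ref{prop:failures} and Lemma~\ref{lem:coupling} twice, we obtain
		\begin{align*}
			\Pr[k_E=k_B] &\ge\Pr[k_E^*=k_B^*]-7\zeta\\
				&\ge\Pr[k_A^*=k_B^*]-8\zeta\ \ge\ \Pr[k_A=k_B]-14\zeta .
		\end{align*}
		This proves~\eqref{eq:attack} for every choice of the values of $R$ up to length $d_0$.
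		Since $d_0\ge\log_2q$, both assertions of the theorem follow by averaging.
	\end{proof}

	For an oracle separation, Eve must also be efficient.

	\begin{lemma}\label{lem:efficient}
		If $\Pi$ is an efficient protocol relative to $\cO_R$ and $\eta$ is a fixed rational number, then the eavesdropper above is efficient relative to $\cO_R$.
	\end{lemma}
	\begin{proof}
		Eve's record has polynomial length.
		It suffices to show that each of her decisions can be computed from it in polynomial space, without access to $R$, since she can then obtain the decision from $\TQBF$.

		Every decision is made by searching through strings of polynomial length and comparing conditional probabilities given the record.
		Each of these probabilities is a ratio of two sums over pairs of views.
		The weight of a pair is zero if the views are inconsistent with each other or with the record, and is otherwise $\prod_{s\in Q_a\cup Q_b}2^{-3|s|}$.
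		The sums therefore have polynomially many binary digits.

		To test consistency, we rerun the two parties on the given views.
		Their calls to $\TQBF$ take polynomial space.
		The forecasts that they use are computed by the same procedure, applied recursively to the record as it stood at an earlier evaluation query.
		There are at most $2q$ evaluation queries, so the recursion has polynomial depth, and each level uses polynomial space.
	\end{proof}

\subsection{The Separation Theorem}

	It remains to pass from an average over $R$ to a single oracle.

	\begin{proposition}\label{prop:noka}
		For almost every $R$, there is no key agreement protocol relative to $\cO_R$.
	\end{proposition}
	\begin{proof}
		Suppose otherwise.
		There are countably many efficient protocols and pairs of rational constants.
		Thus some protocol $\Pi$ satisfies Definition~\ref{def:ka} with fixed $\sigma<\rho$ for all $R$ in a measurable set $\mathcal S$ of positive probability.
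		Put $\eta:=(\rho-\sigma)/4$.
		By L\'evy's zero--one law, there is an assignment of values to $R$ on all strings up to some length $d_1$, conditional on which $\mathcal S$ has probability at least $1-\eta$.
		We condition on this assignment.

		Pad $\Pi$ so that its size satisfies $q(n)\ge n$, and let $k_E$ be the output of the eavesdropper of Theorem~\ref{thm:attack}.
		She is efficient by Lemma~\ref{lem:efficient}, so the secrecy condition applies to her for every $R\in\mathcal S$.
		Averaging over $R$ and using Fatou's lemma gives
		\[
			\liminf_n\Pr[k_A=k_B]\ge\rho-\eta,
			\qquad
			\limsup_n\Pr[k_E=k_B]\le\sigma+\eta .
		\]
		As soon as $\log_2q(n)\ge d_1$, inequality~\eqref{eq:attack} holds under our conditioning.
		It follows that $\rho-\sigma\le3\eta$, contradicting the choice of $\eta$.
	\end{proof}

	\begin{theorem}\label{thm:main}
		For almost every $R$, both of the following hold relative to $\cO_R$:
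		\begin{enumerate}
			\item For all channels $g\colon X\to Y$ and $f\colon X\to Z$ such that $g$ is not a garbling of $f$, and every $\lambda$ below the capacity of $g$, there is a computational wiretap code for $(g,f)$ of rate at least $\lambda$.
			\item There is no key agreement protocol.
		\end{enumerate}
	\end{theorem}
	\begin{proof}
		Combine Propositions~\ref{prop:wiretap} and~\ref{prop:noka}.
	\end{proof}

	\begin{corollary}\label{cor:blackbox}
		There is no relativizing construction, and in particular no fully black-box construction, of key agreement, public-key encryption or oblivious transfer from computational wiretap codes.
		This is so even if codes of rates approaching capacity are available for all pairs $(g,f)$ in which $g$ is not a garbling of $f$.
	\end{corollary}
	\begin{proof}
		Fully black-box constructions relativize~\cite{RTV}.
		Public-key encryption and oblivious transfer each give key agreement by a relativizing construction; for the latter see~\cite{GKMRV}.
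		Any of the constructions in question would thus contradict Theorem~\ref{thm:main}.
	\end{proof}

	In particular, this applies to the binary symmetric and binary erasure channels of Example~\ref{ex:bsc}, for which no positive rate is achievable against an unbounded eavesdropper.

	\begin{remark}\label{rem:gates}
		Theorem~\ref{thm:attack} becomes false if circuits may query $R_0$.
		In that case Alice can publish $R(0K)$ for a random $K$, and Bob can reply with a handle for a circuit which outputs his key on those inputs $K'$ with $R(0K')=R(0K)$.
		Here Bob's circuit recognizes a secret of Alice that he does not know.
		The circuit in a wiretap code has no such task: it only compares its input with a string that its author has chosen.
	\end{remark}

\end{document}
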